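\documentclass{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, amsthm, url}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Ham}{Ham}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The global Fukaya category and the Hopf map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savelyev associates a bundle of Fukaya categories to a Hamiltonian fibration, and proves that this bundle distinguishes Hamiltonian $S^2$ fibrations over $S^4$. We give a short proof. The oriented great circles form a $2$-sphere in the space of objects of $\Fuk(S^2)$. Counting one spherical quadrilateral identifies this sphere with the odd generator of the Floer cohomology of the equator. Composition with the Hopf map squares the generator, and the theorem follows from the Clifford relation.
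\end{abstract}
\maketitle

\section{Introduction}

Let $M \hookrightarrow P \to X$ be a Hamiltonian fibration with closed monotone fiber. In \cite{I}, Savelyev organizes the Fukaya categories of the fibers into a functor
\[
F_{P,k}: \Delta(X) \to wA_\infty Cat^{\Z_2}_k .
\]
Here $\Delta(X)$ is the category of smooth simplices of $X$. The target consists of strictly unital $\Z_2$-graded $A_\infty$ categories over $k$ and strictly unital quasi-equivalences. The universal fibration gives a functor $F_k$ on $\Delta(B\Ham(M,\omega))$.

Two functors on $\Delta(X)$ are \emph{concordant} if they are the restrictions to the two ends of a functor on $\Delta(X\times[0,1])$ with the same target. A functor concordant to a constant one is \emph{null-concordant}. We give a new proof of the main theorem of \cite{II}.

\begin{theorem}[Savelyev]\label{thm:main}
Let $M=S^2$. Neither $F_\Z$ nor $F_\Q$ is null-concordant. If $P,P'$ are Hamiltonian $S^2$ bundles over $S^4$ with $F_{P,\Q}$ concordant to $F_{P',\Q}$, then $P\simeq P'$.
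\end{theorem}

We also recover the main technical result of \cite{II}: for non-trivial $P$ the associated Kan fibration has no section. See the end of Section \ref{sec:finish}.

\subsection{Method of great circles}
We may take $P$ to be the unit sphere bundle of an oriented rank $3$ vector bundle. It is classified by the Hopf invariant $n(P)$ of the image of $[S^4]$ under the boundary map $\pi_4(S^4)\to\pi_3(S^2)$. A point of $P$ is the pole of an oriented great circle in its fiber, and so determines an object of the Fukaya category of that fiber. We promote this to a map of fibrations over $S^4$. On fibers it is a map
\[
\phi: S^2\to K,
\]
where $K$ is the space of objects of $\Fuk(S^2)$.

The Floer cohomology of an equator has a basis $1,y$ with $y^2=\pm1$, and $\pi_2K=\Q y$, $\pi_3K=\Q 1$. We show that $[\phi]=\pm y$ by counting a convex quadrilateral in a single fiber. For formal reasons, composition with the Hopf map acts on $\pi_2K$ by squaring. Hence the boundary map of the fibration with fiber $K$ takes $[S^4]$ to $n(P)y^2$, and we can read off $n(P)$.

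\subsection{Relation to earlier work}
The proof in \cite{II}, an earlier version of which is \cite{old}, evaluates a product $\mu^4$ that counts holomorphic sections in a two-parameter family of curved fibrations. By capping off ends, deforming Hamiltonian structures and stretching a neck, this is reduced to a quantum Maslov class, which is computed in the separate paper \cite{QM}. None of these steps is needed here, and we use no result of \cite{II, old, QM}. We use the construction of the functors in \cite{I}, and standard facts which are stated below.

Two ideas are taken from Savelyev. Small curvature forces higher products of continuation elements to vanish: this is the idea of the ``unexcited data'' of \cite{II}, and Lemma \ref{lem:vanish} is a version of it. The Hopf class of the sphere of great circles is also the class studied in \cite{QM}. Our change is to compute on $\pi_2$, and to pass to $\pi_3$ by algebra.

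The Clifford relation is a case of Cho's computations \cite{Cho04, Cho05}. Tonkonog \cite{Ton} previously counted polygons on $S^2$ to find a triple product for the equator in characteristic two. The cocycle in Lemma \ref{lem:quad}, which records whether a simplex contains the origin, is familiar from Sullivan's work on Euler classes \cite{Sul}. The proof of Lemma \ref{lem:hopf} is a form of Whitehead's formula for the Hopf invariant \cite{Wh}.

\section{Preliminaries}

All $A_\infty$ categories are $\Z_2$-graded. We use the signs of \cite{Sei}, but list inputs in diagrammatic order. We write $H(L,L')$ for the cohomology of $\hom(L,L')$. An isomorphism is an even cocycle which is invertible in cohomology.

\subsection{The space of objects}
Let $C$ be a strictly unital $A_\infty$ category over $\Q$. An $n$-simplex of its nerve $NC$ consists of objects $L_0,\dots,L_n$ and, for each $J=\{j_0<\dots<j_m\}\subset[n]$ with $m\geq1$, an element $f_J\in\hom(L_{j_0},L_{j_m})$ of parity $m-1$, such that
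\begin{equation}\label{eq:nerve}
\sum_{0<i<m}(-1)^i f_{J-j_i}+\sum_{d\geq 1}\ \sum_{J_1,\dots,J_d}\mu^d(f_{J_1},\dots,f_{J_d})=0 .
\end{equation}
The inner sum runs over the ways of cutting $J$ into $d$ consecutive intervals with at least two elements each, neighbors sharing an endpoint. These are the equations of an $A_\infty$ functor out of the poset $[n]$ with its identities omitted. So they make sense without units, and solutions push forward along any $A_\infty$ functor.

Let $K(C)\subset NC$ consist of the simplices whose edges are isomorphisms. We do not distinguish it from its realization. We need two standard facts.

\begin{itemize}
\item[(N1)] $K(C)$ is a Kan complex, and $K$ takes quasi-equivalences to homotopy equivalences. For $n\geq2$, sending a simplex with constant boundary to the class of $f_{[n]}$ is a natural isomorphism $\pi_n(K(C),L)\cong H^{n-1}(L,L)$. Change of base point along an edge is conjugation by that edge. See \cite[\S1.3.1]{Lur} and \cite{Fao, Orn}.
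\item[(N2)] If all objects of $C$ are isomorphic, there is a strictly unital quasi-equivalence $G:C\to A$, where $A$ has one object and $\mu^1_A=0$. This is the minimal model theorem; see \cite[\S2]{Sei} and \cite{LH}.
\end{itemize}

\begin{definition}
We call $C$ \textbf{Clifford} if for every object $L$ we have $H(L,L)=\Q1\oplus\Q y$, with $y$ odd and $y^2\neq0$. We identify $\Q 1$ with $\Q$, and write $\epsilon(L)$ for the sign of $y^2$. This sign does not depend on the choice of $y$.
\end{definition}

Let $A$ be Clifford, with one object and $\mu^1=0$. Let $K_1(A)\subset K(A)$ consist of the simplices whose edges all equal $1$. Define normalized rational cochains $\alpha,\beta$ on $K_1(A)$, of degrees $2$ and $3$, by
\[
f_{012}=\alpha(f)\,y,\qquad f_{0123}=\beta(f)\,1 .
\]
For $m=3,4$, every term of \eqref{eq:nerve} with $d\geq3$ has a unit among its inputs, and so vanishes. Since $y^2=-\mu^2(y,y)$ in our sign convention, the remaining terms say
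\begin{equation}\label{eq:ab}
\delta\alpha=0,\qquad \delta\beta=y^2\,\alpha\cup\alpha .
\end{equation}
In particular, by (N1), a map $\phi:S^2\to K_1(A)$ represents the class $\langle\phi^*\alpha,[S^2]\rangle\, y$ in $\pi_2K(A)$. The second equation gives the following lemma, proved in Appendix \ref{app}.

\begin{lemma}\label{lem:hopf}
Let $C$ be Clifford. If $\phi:S^2\to K(C)$ represents $\xi\in H^1(L,L)$, and $h:S^3\to S^2$ has Hopf invariant $n$, then $\phi\circ h$ represents $n\xi^2\in H^0(L,L)$.
\end{lemma}

\subsection{The functor $F_P$}
We recall the construction of \cite{I} for $M=S^2$. It begins with a cohomologically unital category $F^{raw}(\Sigma)$, with integer structure constants, for each smooth $\Sigma:\Delta^n\to X$.

\begin{itemize}
\item[(F1)] An object is an oriented spin equator in the fiber over a vertex of $\Delta^n$. Here an equator is a curve Hamiltonian isotopic to a great circle. For two objects one chooses a Hamiltonian connection and a fiberwise complex structure over the edge joining their vertices. Their morphism complex is the Floer complex generated by the flat sections from the first curve to the second.

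\item[(F2)] Let $\mathcal R_d$ be the $(d-2)$-dimensional moduli space of disks $\mathcal S_r$ with $d+1$ boundary punctures. A chain of objects $L_0,\dots,L_d$ determines maps $u_r:\mathcal S_r\to\Delta^n$. They send the $i$th boundary arc to the vertex of $L_i$, and project each strip-like end to the corresponding edge. They extend over the compactification $\overline{\mathcal R}_d$, compatibly with gluing and with simplicial maps. In particular their areas are bounded independently of $r$.

One chooses Hamiltonian connections and fiberwise complex structures on $(\Sigma u_r)^*P$, agreeing with (F1) over the ends, with the connections preserving the $L_i$ over the boundary. Then $\mu^d$ counts rigid pairs $(r,s)$, where $s$ is a holomorphic section with boundary on the $L_i$.

\item[(F3)] The choices must be regular, and compatible with gluing and with simplicial maps. They are made inductively, the data for a chain over $\partial\overline{\mathcal R}_d$ being determined by its subchains. So we may begin the induction with any compatible regular choices for a collection of chains closed under taking subchains. The result is a functor $F^{raw}$ taking morphisms of $\Delta(X)$ to strict quasi-equivalences.

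\item[(F4)] $F_{P,k}$ is a \emph{unital replacement}: a functor to $wA_\infty Cat_k^{\Z_2}$ with a natural objectwise quasi-equivalence $F^{raw}\otimes k\to F_{P,k}$. Its concordance class is independent of the choices, and is that of the pull-back of $F_k$ by a classifying map of $P$.
\end{itemize}

\subsection{Equators}\label{sec:equators}
A circle has two spin structures, bounding and non-bounding. Two objects of $F^{raw}(\Sigma)$ of the same spin type are related by Hamiltonian parallel transport, so continuation makes them isomorphic over $\Z$. For either type,
\[
H(L,L;\Z)=\Z1\oplus\Z y,\qquad y \text{ odd},\qquad y^2=\pm1;
\]
see \cite{Cho04, Cho05}. Indeed, the Floer complex has one generator of each parity, and the two strips in each direction cancel. A half-turn about a diameter of a great circle reverses its orientation, that is, takes it to its shift, so there is an invertible odd class. Thus $F_{P,\Q}$ has Clifford values.

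\section{Outline}

By Smale's theorem \cite{Sm} and Moser's argument, $\Ham(S^2)\simeq SO(3)$. So from now on $p:P\to S^4$ is the unit sphere bundle of an oriented Euclidean bundle $V$ of rank $3$. Fix $x_0\in S^4$, put $P_0=p^{-1}(x_0)$, and let
\[
\partial_P:\pi_4(S^4)\to\pi_3(P_0)
\]
be the boundary map. Let $n(P)$ be the Hopf invariant of $\partial_P[S^4]$. Up to a fixed sign, $\partial_P[S^4]$ is the image of the clutching class under the isomorphism $\pi_3SO(3)\to\pi_3S^2$ given by evaluation. Hence $P\mapsto n(P)$ is a bijection from isomorphism classes of Hamiltonian $S^2$ bundles over $S^4$ to $\Z$.

\subsection{A concordance invariant}
For a functor $F:\Delta(X)\to wA_\infty Cat_\Q^{\Z_2}$, consider
\[
E(F)=\hocolim_{\Sigma\in\Delta(X)}K(F(\Sigma))\longrightarrow B\Delta(X).
\]
We identify the base with $X$ through the standard weak equivalences
\[
B\Delta(X)\longleftarrow\hocolim_{\Sigma}\Delta^{\dim\Sigma}\longrightarrow X.
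\]
The homotopy colimit of a diagram of homotopy equivalences is a quasifibration over the classifying space of the index category \cite[\S1]{Qui}. So for $X=S^4$, for $F$ with Clifford values, and for each object $L$ of $F(x_0)$, we have a boundary map
\[
\partial_L:\pi_4(S^4)\to\pi_3(K(F(x_0)),L)=H^0(L,L)=\Q .
\]
By (N1) it depends only on the isomorphism class of $L$.

\begin{definition}
For such $F$, set
\[
\nu(F)=\{\epsilon(L)\,\partial_L[S^4] \mid L \text{ an object of } F(x_0)\}\subset\Q .
\]
\end{definition}

A concordance might permute the isomorphism classes of objects. This is why we use all $L$, and the factor $\epsilon(L)$ is what will let us tell $n$ from $-n$.

\begin{lemma}\label{lem:invariant}
Having Clifford values and the set $\nu(F)$ are both preserved by concordance. For constant $F$ we have $\nu(F)=\{0\}$.
\end{lemma}

\begin{proof}
Let $\widetilde F$ be a concordance from $F_0$ to $F_1$. Its values are all quasi-equivalent, since $S^4\times[0,1]$ is connected. Let $\ell$ be a $1$-simplex running along $\{x_0\}\times[0,1]$. Fiber transport in $E(\widetilde F)$ from $(x_0,0)$ to $(x_0,1)$ is induced by the quasi-equivalences
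\[
F_0(x_0)\to\widetilde F(\ell)\leftarrow F_1(x_0).
\]
These therefore intertwine the boundary maps of $E(F_0)$ and $E(F_1)$. They are bijective on isomorphism classes, and preserve units and $\epsilon$. So $\nu(F_0)=\nu(F_1)$. For constant $F$, the space $E(F)$ is a product and the boundary maps vanish.
\end{proof}

Our computation is the following.

\begin{theorem}\label{thm:nu}
For suitable perturbation data, every unital replacement $F$ of $F^{raw}\otimes\Q$ satisfies $\nu(F)=\{n(P)\}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (F4), Lemma \ref{lem:invariant} and Theorem \ref{thm:nu}, we have $\nu(F_{P,\Q})=\{n(P)\}$ for any choice of data. So the concordance class of $F_{P,\Q}$ determines $P$, and $F_{P,\Q}$ is not null-concordant when $n(P)\neq0$.

Tensoring with $\Q$ preserves quasi-equivalences, and hence concordances and unital replacements. So also $\nu(F_{P,\Z}\otimes\Q)=\{n(P)\}$. Now suppose that $F_\Z$ or $F_\Q$ is null-concordant. Pull the concordance back by the classifying map of a bundle with $n(P)=1$, and tensor with $\Q$. Lemma \ref{lem:invariant} then gives $\{1\}=\{0\}$, a contradiction.
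\end{proof}

It remains to prove Theorem \ref{thm:nu}.

\section{Products of even generators}

Fix a metric connection $\nabla$ on $V$. For $a\in P$, let $L(a)$ be the oriented boundary of the hemisphere $\{z \mid a\cdot z\geq0\}$ in the fiber through $a$. The circles in any one chain will all have the same spin type.

Consider $\Sigma:\Delta^d\to S^4$ and points $a_i\in P$ over its vertices, and put $L_i=L(a_i)$. For $i<j$, let $\rho_{ij}$ be the spherical distance from $a_j$ to the parallel transport of $a_i$ along the edge $ij$. Suppose that $0<\rho_{ij}<\pi$.

\begin{definition}
The data for $L_0,\dots,L_d$ is \textbf{round} if:
\begin{itemize}
\item the fiberwise complex structures are the standard ones;
\item the connection used for $\hom(L_i,L_j)$, $i<j$, is the pull-back of $\nabla$;
\item the connection over $\mathcal S_r$ differs from $\nabla_r=(\Sigma u_r)^*\nabla$ by a $1$-form $Y_r$, with values in Hamiltonian vector fields and with compact support in the interior of $\mathcal S_r$.
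\end{itemize}
\end{definition}

For round data, $\hom(L_i,L_j)$ is the Floer complex of two great circles meeting at angle $\rho_{ij}$. It has an even generator $\gamma_{ij}$ and an odd generator $y_{ij}$. By Section \ref{sec:equators}, its differential vanishes and $\gamma_{ij}$ is an isomorphism over $\Z$.

Recall how parity is read off on a surface. A convex input corner of a polygon is even exactly when its two sides, with the orientations of the curves, both point towards it or both point away from it. (This is the convention in which $\mu^d$ has parity $d$.) So a convex input corner at $\gamma_{ij}$ has angle $\rho_{ij}$.

Let $R_r$ be the curvature of $\nabla_r$, viewed as a $V$-valued $2$-form by means of the cross product. Let $|Y_r|$ be the maximum of the norm of $Y_r$ over the fiber.

\begin{lemma}\label{lem:vanish}
Suppose that the data is round, that $d\geq3$, and that for all $r$
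\begin{equation}\label{eq:small}
\sum_{i=1}^d\rho_{i-1,i}+\int_{\mathcal S_r}|R_r|+\int_{\mathcal S_r}|Y_r|^2<\pi .
\end{equation}
Then $\mu^d(\gamma_{01},\dots,\gamma_{d-1,d})=0$.
\end{lemma}

\begin{proof}
Suppose that $(r,s)$ is a rigid solution with these inputs. The vertical tangent bundle along $s$ is the Hermitian line bundle $s^\perp\subset(\Sigma u_r)^*V$. Give it the connection projected from $\nabla_r$, and let $\Omega$ be its Gauss curvature form. The boundary lines $s^*TL_i$ are parallel, because each boundary arc maps to a single fiber, in which $L_i$ is a geodesic.

Traverse $\partial\mathcal S_r$ positively, and close up the boundary lines at the $i$th end by a clockwise rotation through $\theta_i\in(0,\pi)$. This is the angle that a convex corner would have there, so $\theta_i=\rho_{i-1,i}$ for $i\geq1$. By Gauss--Bonnet, the resulting Maslov index $m$ satisfies $\pi m=\int\Omega-\sum_{i=0}^d\theta_i$. By Riemann--Roch, the linearized operator at $s$ has index $1+m$; see \cite[\S11]{Sei}. Rigidity says that $1+m+(d-2)=0$. So we obtain the usual formula for the area of a spherical polygon, and with it an upper bound:
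\begin{equation}\label{eq:excess}
\int\Omega=\sum_{i=0}^d\theta_i-(d-1)\pi<\sum_{i=1}^d\rho_{i-1,i}-\pi .
\end{equation}

For a lower bound, let $s_1,s_2$ be the $\nabla_r$-derivatives of $s$ in local conformal coordinates. Let $\omega$ and $J$ be the area form and complex structure of the unit sphere. The Gauss equation gives
\[
\Omega(\partial_1,\partial_2)=\omega(s_1,s_2)\pm R_r(\partial_1,\partial_2)\cdot s .
\]
The equation for $s$ is $s_1+Js_2=Y_r(\partial_1)+JY_r(\partial_2)$, so
\[
\omega(s_1,s_2)=\tfrac14|s_1-Js_2|^2-\tfrac14|s_1+Js_2|^2\geq-|Y_r|^2 .
\]
Hence $\int\Omega\geq-\int|R_r|-\int|Y_r|^2$. Together with \eqref{eq:excess}, this contradicts \eqref{eq:small}.
\end{proof}

Suppose next that $\Sigma$ is constant and that any three of the $a_i$ are linearly independent, so that no three circles meet. Then round data with $Y_r=0$ is regular, and the products count, with signs, orientation preserving immersed polygons with convex corners. This is the usual automatic regularity for curves on a surface \cite[\S\S13a, 13b]{Sei}.

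\begin{lemma}\label{lem:quad}
In this situation,
\[
\mu^3(\gamma_{01},\gamma_{12},\gamma_{23})=
\begin{cases}
\pm y_{03} & \text{if $0$ is in the convex hull of $a_0,a_1,a_2,a_3$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
First, an immersed quadrilateral $Q$ with geodesic sides and convex corners is embedded and convex. To see this, pull back the round metric. The boundary is locally convex, so a shortest path between two interior points is a geodesic in the interior. Its length is at most $\pi$, since longer arcs are not locally minimizing. Thus the interior embeds, and its image $U$ contains the shorter arc between any two non-antipodal points of $U$. If the open set $U$ contained an antipodal pair, it would therefore be all of $S^2$. But $U$ is a disk, so it contains no such pair and is convex.

Hence $Q=\{z \mid b_i\cdot z\geq0,\ i=0,\dots,3\}$, where $b_i=\pm a_i$. The sign records whether the orientation of $L_i$ agrees with that of $\partial Q$. So the three inputs are even exactly when the signs alternate.

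Four hemispheres cut out a quadrilateral with sides in the cyclic order $0,1,2,3$, or its reverse, exactly when their poles are the consecutive vertices of a convex quadrilateral. This means that the diagonals $b_0b_2$ and $b_1b_3$ cross:
\[
t_0b_0+t_2b_2=t_1b_1+t_3b_3\qquad\text{for some } t_i>0 .
\]
For alternating signs this reads $\sum t_ia_i=0$. If there is no such relation, there is nothing to count. If there is one, the two alternating choices of signs give two quadrilaterals, $Q$ and $-Q$. The antipodal map reverses orientation, so exactly one of them has its sides in the required cyclic order.
\end{proof}

\section{Construction of the perturbation data}

Triangulate $P_0$ by radial projection of a regular tetrahedron. Extend this to a smooth triangulation of $P$, first over a product neighborhood of $P_0$ and then over its complement \cite[Theorem 10.6]{Mun}. Let $(T,T_0)$ be an iterated barycentric subdivision of this triangulation of $(P,P_0)$.

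Let $T_*$ be the abstract cone on $T_0$, with apex $*$. Order all the vertices, with $*$ first. Each simplex $\sigma$ of $T$ gives a smooth simplex $p\sigma$ of $S^4$. To the simplices of $T_*$ we assign the constant simplices at $x_0$.\footnote{To work with collared simplices, as in \cite{I}, precompose with a fixed system of collaring maps compatible with faces. This changes the derivative bounds below by a constant factor.}

\begin{lemma}\label{lem:data}
If the subdivision is fine enough, there are points $a_v$ in the fiber through each vertex $v$ of $T$, a point $a_*\in P_0$, and perturbation data for $P$, such that the following holds for both spin types.
\begin{enumerate}
\item For each simplex of $T$ or $T_*$, the chain of circles $L_v=L(a_v)$ at its vertices has round data.
\item On each simplex of $T$ of dimension $d\geq3$, we have $\mu^d(\gamma_{01},\dots,\gamma_{d-1,d})=0$.
\item The product $\mu^3(\gamma_{01},\gamma_{12},\gamma_{23})$ is $\pm y_{03}$ on one $3$-simplex of $T_*$, and is zero on the others.
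\end{enumerate}
\end{lemma}

\begin{proof}
Start with $a_v=v$. Under iterated subdivision, the derivatives of the characteristic maps $\Delta^d\to P$ tend uniformly to zero. The areas of the $u_r$ are bounded and $d\leq6$. So, for a fine subdivision, each of the first two terms of \eqref{eq:small} is less than $1$ on every simplex of $T$.

Move the $a_v$ slightly within their fibers, keeping these bounds, and choose $a_*$ generically. We can arrange that the points are distinct, that $0<\rho_{vw}<\pi$ on every edge, and that any three of the points in $P_0$ are linearly independent. The points $a_v$, $v\in T_0$, still span a geodesic triangulation of $P_0$.

Now choose round data by induction on the dimension of the simplex. Over edges it is automatically regular. On $T_*$ take $Y_r=0$, which is also regular. The connections $\nabla_r$ are compatible with gluing and with simplicial maps, because the $u_r$ are. So on each remaining simplex we only have to choose $Y_r$. Glue the terms already chosen near $\partial\overline{\mathcal R}_d$, cut off, and add an arbitrarily small generic term to achieve regularity \cite[\S\S9i, 9k]{Sei}. There are finitely many steps, so we can keep $\int|Y_r|^2<1$ throughout. Use these choices for both spin types, and extend to all other chains by (F3).

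This gives (1). Since $3<\pi$, Lemma \ref{lem:vanish} gives (2). For a triangle $v_0v_1v_2$ of $T_0$, the convex hull of $a_*,a_{v_0},a_{v_1},a_{v_2}$ contains $0$ exactly when $-a_*$ lies in the spherical triangle $a_{v_0}a_{v_1}a_{v_2}$. This happens for exactly one triangle, so Lemma \ref{lem:quad} gives (3).
\end{proof}

\section{Finishing the proof of Theorem \ref{thm:nu}}\label{sec:finish}

Take the data of Lemma \ref{lem:data}, and a unital replacement $F$ of $F^{raw}\otimes\Q$. Let $L$ be any object of $F(x_0)$. Give all the circles $L_v$ a spin type for which $L_*$ is isomorphic to $L$.

Apply (N2) to the full subcategory of $F(x_0)$ on the objects isomorphic to $L$, obtaining a functor $G$ to a minimal algebra $A$. We also write $G$ for its composition with the replacement functor. Let $y_*$ generate $H^1(L_*,L_*;\Z)$, and put $y=G^1(y_*)$. Then
\begin{equation}\label{eq:y}
y^2=\epsilon(L).
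\end{equation}

\subsection{A map of fibrations}
For an edge $vw$ of $T_*$, let $g_{vw}$ be the rational multiple of $\gamma_{vw}$ with $G^1(g_{vw})=1$. Then on each triangle of $T_*$
\begin{equation}\label{eq:mult}
\mu^2(g_{01},g_{12})=g_{02}.
\end{equation}
On the other edges of $T$, start with $g_{vw}=\gamma_{vw}$. These are isomorphisms, so on each triangle $\mu^2(g_{01},g_{12})=c_{012}\,g_{02}$ with $c_{012}\in\Q^\times$. By associativity $c$ is a cocycle, and it equals $1$ on $T_0$. The pair $(P,P_0)$ is $3$-connected, so $H^2(P,P_0;\Q^\times)=0$. After rescaling the $g_{vw}$ outside $T_0$, we may therefore assume \eqref{eq:mult} on all of $T$.

For a simplex $\sigma$ of $T$, put
\[
f_{vw}=g_{vw},\qquad f_J=0\quad\text{for } |J|\geq3 .
\]
This solves \eqref{eq:nerve} in $F^{raw}(p\sigma)\otimes\Q$. For $m=1$ the differential vanishes, for $m=2$ the equation is \eqref{eq:mult}, and for $m\geq3$ it is Lemma \ref{lem:data}(2). Pushing forward gives simplices $f^\sigma$ of $K(F(p\sigma))$, compatible with faces. They define a map
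\[
\Phi: P\simeq\hocolim_{\sigma\in T}\Delta^{\dim\sigma}\longrightarrow E(F)
\]
covering $p$.

The constant simplices at $x_0$ form a subcategory of $\Delta(S^4)$ with terminal object $x_0$. So the part $E_0$ of $E(F)$ over this subcategory retracts onto $K(F(x_0))$ by a homotopy equivalence. The map $\Phi$ takes $P_0$ into $E_0$, and its composition with the retraction is the simplicial map
\[
\phi:T_0\to K(F(x_0))
\]
defined by the $g_{vw}$. Both $\pi_4(P,P_0)$ and $\pi_4(E(F),E_0)$ project isomorphically to $\pi_4(S^4)$. Naturality of the boundary map of a pair therefore gives
\begin{equation}\label{eq:natural}
\partial_L=\phi_*\circ\partial_P .
\end{equation}

\subsection{Computing $[\phi]$}
Define a $2$-cochain $\alpha'$ on the cone $T_*$ by
\[
G^2(g_{01},g_{12})=\alpha'_{012}\,y .
\]
The map $K(G)\circ\phi$ lands in $K_1(A)$, and pulls $\alpha$ back to $\alpha'|_{T_0}$. Hence
\[
G_*[\phi]=\langle\alpha',[T_0]\rangle\,y=\langle\delta\alpha',[T_*]\rangle\,y,
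\]
where $[T_*]$ is the fundamental chain of the cone, with boundary $[T_0]$.

On a $3$-simplex of $T_*$, all the differentials involved vanish, $G^1(g_{ij})=1$, and \eqref{eq:mult} holds. So the $A_\infty$ functor equation for $G$ with three inputs reduces to
\[
(\alpha'_{123}-\alpha'_{023}+\alpha'_{013}-\alpha'_{012})\,y=G^1\mu^3(g_{01},g_{12},g_{23}).
\]
By Lemma \ref{lem:data}(3), the right side vanishes on all but one $3$-simplex. On that one,
\[
\mu^3(\gamma_{01},\gamma_{12},\gamma_{23})=\pm\, y_*\gamma_{01}\gamma_{12}\gamma_{23}
\]
in the cohomological category, since both sides generate the odd part of the integral morphism group. By multilinearity the same identity holds with $g$ in place of $\gamma$, and $G^1$ takes its right side to $\pm y$. We conclude that
\[
G_*[\phi]=\pm y .
\]

Now \eqref{eq:natural}, Lemma \ref{lem:hopf} and \eqref{eq:y} give
\[
\partial_L[S^4]=n(P)\,(\pm y)^2=n(P)\,\epsilon(L).
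\]
As $L$ was arbitrary, $\nu(F)=\{n(P)\}$. This proves Theorem \ref{thm:nu}. \qed

\subsection{Non-existence of sections}
By \cite{I}, $\Fuk_\infty(P)=\colim_{\Delta(S^4)}N\circ F_{P,\Q}$ is a categorical fibration over the smooth singular set of $S^4$, with fiber $NF_{P,\Q}(x_0)$. Its maximal Kan subcomplex $K(P)$ is thus a Kan fibration with fiber $K(F_{P,\Q}(x_0))$. The simplices $f^\sigma$ also define a map $T\to K(P)$ which covers $p$ and restricts to $\phi$. So the boundary map of $K(P)$ takes $[S^4]$ to $\pm n(P)$ at every base point. A section would make it vanish at some base point. Hence $K(P)$ has no section when $P$ is non-trivial.

\appendix

\section{The Hopf map in the nerve}\label{app}

We fix the sign of the Hopf invariant as follows. Let $W$ be the mapping cylinder of $h:S^3\to S^2$, and let $[W]\in H_4(W,S^3)$ be the class with boundary $[S^3]$. Let $e\in H^2(W,S^3)$ take the value $1$ on $[S^2]$. The Hopf invariant of $h$ is $\langle e\cup e,[W]\rangle$.

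\begin{proof}[Proof of Lemma \ref{lem:hopf}]
By (N1) and (N2), we may assume that $C=A$ has one object and $\mu^1=0$. Note that $K_1(A)$ is a Kan complex. Its horns of dimension at most $2$ have constant fillings, and higher horns already contain all the edges of any filling in $K(A)$.

Write $\xi=ty$. We may take $\phi$ to be the $2$-simplex of $K_1(A)$ with $f_{012}=ty$. Then $\phi\circ h$ is homotopic in $K_1(A)$ to a $3$-simplex $\tau$ with constant boundary, and by (N1) we must compute $\beta(\tau)$.

The homotopy gives a map $W\to K_1(A)$, equal to $\phi$ on $S^2$ and to $\tau$ on $S^3$. Since the target is Kan, we can represent it by a map of simplicial sets, with $S^3=\Delta^3/\partial\Delta^3$. Pull back $\alpha$ and $\beta$. Then $\alpha$ vanishes on $S^3$, and represents $te\in H^2(W,S^3;\Q)$. Represent $[W]$ by a normalized chain $w$; its boundary is the non-degenerate $3$-simplex of $S^3$. By \eqref{eq:ab},
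\[
\beta(\tau)=\langle\delta\beta,w\rangle=y^2\,\langle\alpha\cup\alpha,w\rangle=y^2t^2n=n\xi^2 . \qedhere
\]
\end{proof}

\end{document}
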